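\documentclass{amsart}
\usepackage{amssymb,mathtools,bm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand*\R{\mathbb{R}}
\newcommand*\D{\mathrm{d}}
\newcommand*\M{\mathrm{m}}
\newcommand*\p{\partial}
\newcommand*\ep{\epsilon}
\newcommand*\cL{\mathcal{L}}
\newcommand*\cQ{\mathcal{Q}}
\newcommand*\cC{\mathcal{C}}
\newcommand*\cH{\mathcal{H}}
\newcommand*\cN{\mathcal{N}}
\newcommand*\cX{\mathcal{X}}
\newcommand*\fa{\mathfrak{a}}
\newcommand*\fb{\mathfrak{b}}
\newcommand*\jb[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Stability and instability of totally geodesic wave maps without localization of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the infinite energy wave maps from $\R^{1+d}$ to a spaceform obtained by composing a non-null linear function with a geodesic. For $d\ge3$, under a sign condition, we prove global stability and scattering for all perturbations that are small in the unweighted space $H^k\times H^{k-1}$, where $k$ is any integer larger than $d/2$. Earlier results require compact support or spatial weights, and in three dimensions they require at least one more derivative. For $d\le2$ we obtain orbital stability in the energy space. We also show that the sign condition is necessary: when it fails, the map is nonlinearly unstable in every dimension.
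\end{abstract}
\maketitle

\section{Introduction}
Let $(\R^{1+d},\M)$ be Minkowski space, with signature $(-,+,\dots,+)$, and let $(M^n,g)$, $n\ge2$, be a spaceform of curvature $\kappa\ne0$. We study wave maps whose data are close to those of a totally geodesic map
\begin{equation}\label{factor}
\R^{1+d}\xrightarrow{\ \ell\ }\R\xrightarrow{\ \varphi_{\mathrm I}\ }M .
\end{equation}
Here $\varphi_{\mathrm I}$ is a unit speed geodesic, and $\ell$ is a linear function with $\sigma=\M(\D\ell,\D\ell)$ equal to $-1$ (timelike) or $+1$ (spacelike). Our result is the following.

\begin{thm}[Rough version]\label{rough}
The stability of \eqref{factor} is decided by the sign of $\kappa\sigma$.
\begin{enumerate}
\item Let $\kappa\sigma<0$, let $d\ge3$, and let $k>d/2$ be an integer. Every perturbation that is small in $H^k\times H^{k-1}$ leads to a global wave map. The perturbation stays small, scatters to a linear solution, and tends to zero uniformly. No support, weight or symmetry condition is imposed.
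\item Let $\kappa\sigma<0$, let $d\in\{1,2\}$, and let $\ell$ be a coordinate function. Then \eqref{factor} is orbitally stable under all smooth perturbations of small relative energy.
\item Let $\kappa\sigma>0$ and $d\ge1$. Then \eqref{factor} is nonlinearly unstable, even under smooth perturbations supported in the unit ball.
\end{enumerate}
\end{thm}

The remainder of the introduction compares this with earlier work and describes the proof. Section \ref{sec:geo} contains the geometry, Section \ref{sec:eq} the equations for the perturbation, and Section \ref{sec:tools} the linear and bilinear estimates. The three parts of Theorem \ref{rough} are stated precisely and proved in Sections \ref{sec:main}, \ref{sec:low} and \ref{sec:inst}.

\subsection{Background and earlier work}
Sideris \cite{Si} and Grigoryan \cite{Gr} proved stability for the composition of a geodesic with a finite energy free wave. The non-decaying backgrounds \eqref{factor} were introduced by Abbrescia and Chen \cite{AC}. They found that the tangential part $u$ and the normal part $v$ of a perturbation solve a wave--Klein-Gordon system, and they proved global existence for $d\ge3$ and data supported in the unit ball. For $d=3$ their data are small in $H^3\times H^2$, and their top order energy is allowed to grow.

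Subsequent work has concentrated on $d=2$. Duan and Ma \cite{DM} treated compactly supported data, and Dong and Wyatt \cite{DW} lowered the regularity to $H^4\times H^3$. Duan, Ma and Zhang \cite{DMZ} allowed more general targets, and replaced compact support by decay at spatial infinity. Cheng \cite{Ch} proved global existence for the quadratic model in weighted spaces of high regularity. All of these papers use the Lorentz boosts, and therefore need localized data. Localization is also assumed in the three dimensional wave--Klein-Gordon theory of \cite{LM,IP,Zh}.

Unweighted results are known for some related equations. Schottdorf \cite{Sc} treated quadratic Klein-Gordon systems. The Klein-Gordon--Zakharov system with two different speeds was treated by Guo, Nakanishi and Wang \cite{GNW} for radial data in $d=3$, and by Kato and Kinoshita \cite{KK} for $d\ge5$. Our system has a massless component and a single speed, and its cubic terms are quadratic in the derivatives.

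\subsection{Discussion of the results}
The main result is part (1), which is Theorem \ref{main}. For $d=3$ it replaces the compactly supported $H^3\times H^2$ data of \cite{AC} by arbitrary small $H^2\times H^1$ data, and it bounds the top order norm uniformly in time. In every dimension $d\ge3$ it reaches the first integer above the scaling exponent $d/2$.

When $\kappa\sigma=-1$ the system reads
\[
\Box u=\kappa X|v|^2+\text{cubic},\qquad \Box v-v=-2\kappa\,vXu+\text{cubic},
\]
where $X$ is the gradient of $\ell$. Without weights the quadratic terms are not perturbative in $d=3$, and we remove them by normal forms in the sense of Shatah \cite{Sh}. Since the two speeds agree, a wave of frequency $\lambda$ and a Klein-Gordon wave of frequency $N\gg\lambda$ miss resonance only by $\lambda/N^2$. A single normal form then loses a derivative. We therefore use two, in a definite order, and remove the nearly resonant interaction last. The remaining small denominators are confined to narrow angular sectors, where Bernstein's inequality compensates for them. This gives global spacetime bounds with a small loss of derivatives. A covariant energy estimate has half a derivative to spare, and it recovers the loss.

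Several ingredients are borrowed. The combination of normal forms with Strichartz estimates follows \cite{GNW}. The variation norms come from \cite{KoT,HHK}, the localization to frequency cubes from \cite{KT}, and covariant energies are classical \cite{SS}. Relating the size of a resonance function to an angle is standard for wave maps \cite{Tao}; see \cite{BH} for massive equations. The instability proof follows the scheme of Guo and Strauss \cite{GS}.

\begin{rmk}[The sign condition]
The stable cases are timelike $\ell$ with \emph{positive} curvature, and spacelike $\ell$ with \emph{negative} curvature. Theorem 1.1 of \cite{AC} states the opposite pairing, which Theorem \ref{unstable} shows to be unstable. The discrepancy comes from a convention. In \cite[Section 3]{AC} the mass is computed from $R_{m11i}=\langle R(\p_m,\p_1)\p_1,\p_i\rangle$, which equals $\kappa\delta_{mi}$, but it is evaluated with a formula that gives $-\kappa\delta_{mi}$. The analytic theorems of \cite{AC} concern systems with positive mass and are unaffected. The pairing used here agrees with the linear stability condition in \cite{DMZ}.
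\end{rmk}

\begin{rmk}[Scope]
The works \cite{AC,DM,DW} give pointwise decay rates. We give none, since for unweighted data no uniform rate holds even for the linear equations. We do not treat null $\ell$ or fractional regularity, and for $d\le2$ we make no claim about asymptotics.
\end{rmk}

\section{Coordinates along the geodesic}\label{sec:geo}
After lifting to the universal cover and rescaling, we may assume that $M=\mathbb S^n$ with $\kappa=1$, or $M=\mathbb H^n$ with $\kappa=-1$, and still $\sigma=\pm1$. For $v\in\R^{n-1}$ put $h=1-\kappa|v|^2$. We parametrize the sphere and the hyperboloid by
\[
(\sqrt h\cos y,\sqrt h\sin y,v)\qquad\text{and}\qquad(\sqrt h\cosh y,\sqrt h\sinh y,v),
\]
so that $\varphi_{\mathrm I}$ is the curve $v=0$. In these coordinates
\[
g=h\,\D y^2+g^\perp,\qquad g^\perp=|\D v|^2+\kappa h^{-1}(v\cdot\D v)^2 .
\]
The field $K=\p_y$ is Killing, and $O(n-1)$ acts isometrically on $v$. The Christoffel symbols depend only on $v$ and vanish at $v=0$. The curvature tensor $R(A,B)C=\kappa(\langle B,C\rangle A-\langle A,C\rangle B)$ is parallel.

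Let $\phi$ be a wave map and $D$ the pulled back connection. Then $D^\nu\p_\nu\phi=0$ and $[D_\mu,D_\nu]=R(\p_\mu\phi,\p_\nu\phi)$, whence
\begin{equation}\label{comm}
[D^\nu D_\nu,D_j]=2R(\p^\nu\phi,\p_j\phi)D_\nu+R(\p^\nu\phi,D_j\p_\nu\phi).
\end{equation}
Both $\p_\mu\phi$ and $K(\phi)$ are variations of $\phi$ through wave maps. Hence
\begin{equation}\label{jacobi}
\psi_\mu=\p_\mu\phi-(\p_\mu\ell)K(\phi)\qquad\text{satisfies}\qquad D^\nu D_\nu\psi_\mu=-R(\psi_\mu,\p^\nu\phi)\p_\nu\phi .
\end{equation}

\section{The perturbed system and its first order form}\label{sec:eq}
Write $\phi=(\ell+u,v)$ and $\bm u=(u,v)$, so that $\psi_\mu$ has components $\p_\mu\bm u$. Let $X=\p^\mu\ell\,\p_\mu$ and $\Box=-\p_t^2+\Delta$. We write $\p$ for the spacetime gradient and $\nabla$ for the spatial one. The wave map equation consists of
\[
\p^\mu(h\,\p_\mu y)=0,\qquad \Box v+\kappa\langle\p^\mu\phi,\p_\mu\phi\rangle v=0 .
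\]
Since $\langle\p^\mu\phi,\p_\mu\phi\rangle=h(\sigma+2Xu+\p^\mu u\,\p_\mu u)+g^\perp(\p^\mu v,\p_\mu v)$, this becomes
\begin{equation}\label{system}
\Box u=\kappa X|v|^2+C_0,\qquad \Box v+\kappa\sigma v=-2\kappa\,vXu+C_1 .
\end{equation}
Here $C_0$ and $C_1$ are finite sums of terms
\begin{equation}\label{cubic}
G(v)\,WW',\qquad W,W'\text{ components of }(v,\p u,\p v),
\end{equation}
in which $hG$ is a polynomial and $G(0)=0$. No terms have been discarded.

From now until Section \ref{sec:inst} we assume $\kappa\sigma=-1$.

\subsection{The relative energy}
Subtracting the null Lagrangian $\sigma+2Xu$ from $\langle\p^\mu\phi,\p_\mu\phi\rangle$ leaves
\[
h\,\p^\mu u\,\p_\mu u+g^\perp(\p^\mu v,\p_\mu v)+|v|^2-2\kappa|v|^2Xu .
\]
Noether's theorem for time translations gives $\p_te=\p_jJ^j$, where
\begin{equation}\label{energy}
\begin{aligned}
e&=h|\p u|^2+|\p v|_{g^\perp}^2+|v|^2-2\kappa|v|^2X^j\p_ju,\\
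J^j&=2h\,\p_tu\,\p_ju+2g^\perp(\p_tv,\p_jv)-2\kappa|v|^2X^j\p_tu .
\end{aligned}
\end{equation}
For small $|v|$ we have $e\approx|\p\bm u|^2+|v|^2$.

\subsection{Half waves}
Set
\[
U=\p_tu+\kappa X^0|v|^2+i|\nabla|u,\qquad V=\p_tv+i\jb\nabla v .
\]
Up to terms of the form \eqref{cubic}, the system \eqref{system} reads
\begin{align*}
(\p_t-i|\nabla|)U&=-\kappa(X^j\p_j+iX^0|\nabla|)|v|^2,\\
(\p_t-i\jb\nabla)V&=2\kappa\,v\,(X^0\operatorname{Re}U+X^j\p_j|\nabla|^{-1}\operatorname{Im}U),
\end{align*}
with $v=\jb\nabla^{-1}\operatorname{Im}V$. Let $Z=(U,\bar U,V,\bar V)$, $\Lambda=\operatorname{diag}(|\nabla|,-|\nabla|,\jb\nabla,-\jb\nabla)$ and $\cL=\p_t-i\Lambda$. Then
\begin{equation}\label{Zeq}
\cL Z=\cQ(Z,Z)+\cC,
\end{equation}
where $\cQ$ is the bilinear expression just displayed and $\cC$ is a sum of terms \eqref{cubic}.

We decompose $f=\sum f_N$, $f_N=P_Nf$, over dyadic frequencies. For wave components $N\in2^{\mathbb Z}$. For Klein-Gordon components $N\ge1$, and $P_1$ contains all low frequencies. Then $\cQ=\sum_\iota\cQ_\iota$, where an \emph{interaction} $\iota$ specifies a scalar component and a frequency for each of the two inputs and for the output. Exactly one of the three is a wave. If it is an input, we put it in the first slot.

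For a given interaction, $L\le H$ denote the input frequencies and $N$ the output frequency, so $H\gtrsim\jb N$. Among the same three numbers, $\lambda$ denotes the wave frequency and $M_1\le M_2$ the Klein-Gordon frequencies. Put
\[
T=\frac{M_1M_2}{\lambda},\qquad c=\begin{cases}N/(LH)&\text{if the output is a wave},\\ 1/(\text{Klein-Gordon input frequency})&\text{otherwise}.\end{cases}
\]
Then $\cQ_\iota(f,g)=c\,m_0(m_1f\cdot m_2g)$, where the $m_j$ are frequency localized multipliers whose kernels are uniformly bounded in $L^1$. In both cases one checks directly that
\begin{equation}\label{sizes}
c\lesssim\frac{\min(1,N)}{\jb L},\qquad c^2T=\frac N{LH},\qquad \frac{cT}{M_1}\lesssim\frac1L .
\end{equation}
We write $\iota\in\sharp$ if the output is Klein-Gordon and $\lambda\le N/16$, and $\iota\in\flat$ otherwise. Accordingly $\cQ=\cQ^\flat+\cQ^\sharp$, and
\begin{equation}\label{classes}
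cT\lesssim1\quad(\iota\in\flat),\qquad\qquad H\approx N,\quad c\approx N^{-1},\quad cT=N/\lambda\quad(\iota\in\sharp).
\end{equation}

\section{Analytical tools}\label{sec:tools}
In this section and the next, $d\ge3$ and $k>d/2$ is an integer. Fix
\[
\rho=\frac{d-1}2,\qquad r=k-1\ge\rho\ge1,\qquad \eta=\frac1{20\rho},\qquad \eta\rho<\delta<\frac{\eta\rho}{1-\eta}.
\]
Then $\delta<1/19$ and $(1-\eta)(\rho+\delta)<\rho$. So we can fix $0<\gamma<\eta/4$ such that
\[
\mu=1-\eta+\gamma\qquad\text{satisfies}\qquad\delta_0=\rho-\mu(\rho+\delta)-\gamma>0 .
\]
Note that $\delta+d\gamma/2<1/2$. On a time interval $I$ we write
\[
\|f\|_{a,b}=\|f\|_{L^{2/a}_t(I;L^{2/b}_x)},
\]
so that H\"older's inequality adds indices. No constant below depends on $I$.

For each dyadic $\theta\le1$ take a maximal $\theta$-separated set of directions $\omega$. Let $P_{\theta,\omega}$ be a smooth angular multiplier that equals $1$ on the double cone of aperture $A\theta$ around $\pm\omega$ and is supported in that of aperture $2A\theta$. Here $A$ is a large constant, and $P_{\theta,\omega}$ is the identity if $A\theta\ge1$. For a dyadic piece $f$ define
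\[
\|f\|_{a,b}^*=\sup_\theta\Big\|\Big(\sum_\omega\|P_{\theta,\omega}f\|_{L_x^{2/b}}^2\Big)^{1/2}\Big\|_{L_t^{2/a}}\ \ge\ \|f\|_{a,b}.
\]
For a Klein-Gordon piece of frequency $1$, only $\theta=1$ is used. Interpolation between $q=2$ and $q=1,\infty$ gives, for dyadic pieces,
\begin{equation}\label{ortho}
\big\|\,\|P_{\theta,\omega}f\|_{L^q}\big\|_{\ell_\omega^{\max(q,q')}}\lesssim\|f\|_{L^q}.
\end{equation}

\subsection{Linear estimates}
\begin{lem}\label{lem:str}
Let $f$ have frequency $N$, let $0\le a<1$, and let $P_S$ localize smoothly to a frequency cube $S$ of side $L\lesssim N$. Then
\begin{equation}\label{str}
\|e^{it\Lambda}f\|^*_{a,1-a}\lesssim N^{a\rho}\|f\|_{L^2},\qquad\|e^{it\Lambda}P_Sf\|_{a,1-a}\lesssim(L^{d-2}N)^{a/2}\|f\|_{L^2}.
\end{equation}
Klein-Gordon components also satisfy $\|e^{it\Lambda}f\|_{\eta,1-\eta+\gamma}\lesssim N^{\eta\rho}\|f\|_{L^2}$.
\end{lem}
\begin{proof}
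These are non-endpoint Strichartz estimates; see \cite{KT,BH}. We recall where the constants come from. The Hessian of the phase has $d-1\ge2$ eigenvalues of size $N^{-1}$, so stationary phase bounds the kernel of $e^{it\Lambda}P_SP_N$ by $L^{d-2}N|t|^{-1}$. The $TT^*$ argument gives the second estimate. The first follows by taking $L\approx N$ and using Minkowski's inequality and \eqref{ortho}.

The Klein-Gordon kernel is also $O(N^{d-1/2}|t|^{-3/2})$, and hence $O(N^{d-1+s}|t|^{-1-s})$ for $s=\gamma/(\eta-\gamma)<1/2$. Now $TT^*$ gives the last estimate with the constant $N^{\rho(\eta-\gamma)+\gamma/2}\le N^{\eta\rho}$.
\end{proof}

Let $\Var_pf$ be the $p$-variation in $L^2_x$ of the profile $e^{-it\Lambda}f(t)$ on $I$, that is,
\[
(\Var_pf)^p=\sup_{t_0<t_1<\cdots}\sum_j\|e^{-it_{j+1}\Lambda}f(t_{j+1})-e^{-it_j\Lambda}f(t_j)\|_{L^2}^p,
\]
and let $\Var=\Var_2$. We use the transference principle that follows from the embedding $V^p\subset U^q$ for $p<q<\infty$ \cite{KoT,HHK}. It states that if free solutions satisfy an $L^q_t$ estimate with values in a Banach space, then every right-continuous $f$ satisfies it too, with the $L^2$ norm of the data replaced by $\|f\|_{0,1}+\Var_pf$. Define
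\[
w(N)=\begin{cases}N^{\eta\rho},&N\le1,\\N^{\delta-r},&N\ge1,\end{cases}\qquad
\|f\|_\cX=\sup_N\Big(\jb N^r\|f_N\|_{0,1}+\frac{\Var f_N}{w(N)}\Big),
\]
and put $\fa(N)=\min(N^{(1-\gamma)\rho},N^\delta)$ and $\fb(N)=\min(N,N^{-1})^{\delta_0}$.

\begin{lem}\label{lem:X}
If $\|f\|_\cX\le1$, then
\begin{equation}\label{four}
\|f_N\|^*_{0,1}\lesssim\jb N^{-r},\quad
\|f_N\|^*_{1-\gamma,\gamma}\lesssim\fa(N),\quad
\|f_N\|^*_{\mu,1-\mu}\lesssim\fb(N),\quad
\|f_N\|^*_{\gamma,1-\gamma}\lesssim\jb N^{\delta-r}.
\end{equation}
\end{lem}
\begin{proof}
The first bound follows from \eqref{ortho}. By interpolation, $\Var_pf_N\lesssim\jb N^{-r+2\delta/p}$ for $p\ge2$. For $0<a<1$, transference with $p$ slightly below $2/a$ gives
\[
\|f_N\|^*_{a,1-a}\lesssim N^{a\rho}\jb N^{-r+a\delta+\gamma}.
\]
Take $a=1-\gamma,\ \mu,\ \gamma$, and use $r\ge\rho\ge1$ and $\gamma(\rho+\delta+1)<\delta$.
\end{proof}

Let $\|\cdot\|_\cN$ be $\|\cdot\|_{2-\eta,1+\eta}$ on wave components. On Klein-Gordon components, let it be the norm of the sum of the spaces with indices $(2-\eta,1+\eta)$ and $(2-\eta,1+\eta-\gamma)$.

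\begin{lem}\label{lem:var}
Let $f,F,G$ have frequency $N$, and let $\cL f=F+G$. Then for every $T>0$
\[
\Var f\lesssim T^{-1/2}\|f\|_{1,1}+T^{1/2}\|F\|_{1,1}+N^{\eta\rho}\|G\|_\cN .
\]
If $F=0$, then $\Var f\lesssim N^{\eta\rho}\|G\|_\cN$.
\end{lem}
\begin{proof}
Let $I'$ be an interval of a partition, and take all norms over $I'$. By the dual of Lemma \ref{lem:str}, $G$ changes the profile by $O(N^{\eta\rho}\|G\|_\cN)$ over any subinterval of $I'$. If $|I'|\le T$, then $F$ changes it by at most $T^{1/2}\|F\|_{1,1}$.

If $|I'|>T$, then within distance $T$ of each endpoint there is a time $t\in I'$ with $\|f(t)\|_{L^2}\le T^{-1/2}\|f\|_{1,1}$. The preceding bounds then control $f$ at both endpoints. All time exponents are at most $2$, so we can square and sum over $I'$.
\end{proof}

\subsection{The normal form operators}
Let $\Lambda_1,\Lambda_2,\Lambda_0$ be the symbols of $\Lambda$ on the inputs and the output of $\iota$, and let
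\[
\Phi=\Lambda_1(\xi_1)+\Lambda_2(\xi_2)-\Lambda_0(\xi_1+\xi_2).
\]
Define $B_\iota$ by dividing the symbol of $\cQ_\iota$ by $i\Phi$. Then
\begin{equation}\label{nf}
\cL B_\iota(f,f)=\cQ_\iota(f,f)+G_\iota(f),\qquad G_\iota(f)=B_\iota(\cL f,f)+B_\iota(f,\cL f).
\end{equation}

\begin{lem}\label{lem:B}
On the support of an interaction, $|\Phi|\gtrsim T^{-1}$. For dyadic pieces $f,g$, placed in the two slots in either order, and for $a_1+a_2\le2$, $b_1+b_2\le2$,
\begin{align}
\|B_\iota(f,g)\|_{a_1+a_2,b_1+b_2}&\lesssim cT\,\|f\|^*_{a_1,b_1}\|g\|^*_{a_2,b_2},\label{B1}\\
\|B_\iota(f,g)\|_{a,b}&\lesssim L^{d/2-1}\|f\|_{0,1}\|g\|_{a,b}\qquad(1\le b\le3/2).\label{B2}
\end{align}
The star on $g$ in \eqref{B1} can be omitted if $b_1=1$, or if $b_2\ge1$ and $b_1+b_2\le3/2$.
\end{lem}
\begin{proof}
Pair the output with a third function. Up to signs the three frequencies satisfy $\zeta+\xi+\xi'=0$, with $|\zeta|\approx\lambda$, $\jb\xi\approx M_1$ and $\jb{\xi'}\approx M_2$, and $\Phi=s_0|\zeta|+s_1\jb\xi+s_2\jb{\xi'}$ for some signs $s_j$. With $s=s_0s_1$,
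\[
\Phi\cdot(s_0|\zeta|+s_1\jb\xi-s_2\jb{\xi'})=2(s|\zeta|\jb\xi-\zeta\cdot\xi)=s|\zeta|\jb\xi\,\Omega,
\]
where
\[
\Omega=\Big|\frac{s\zeta}{|\zeta|}-\frac\xi{\jb\xi}\Big|^2+\frac1{\jb\xi^2}=2\Big(1-\frac{|\xi|}{\jb\xi}\Big)+\frac{|\xi|}{\jb\xi}\Big|\frac{s\zeta}{|\zeta|}-\frac\xi{|\xi|}\Big|^2 .
\]
Since $\lambda\lesssim M_2$, the symbol $\Phi^{-1}$ is $TM_1^{-2}\Omega^{-1}$ times a sum of three products of bounded dyadic multipliers in the separate variables. In particular $|\Phi|\gtrsim T^{-1}$.

If $M_1=1$, then $\Omega^{-1}$ is uniformly smooth in $(\zeta/\lambda,\xi)$, and no decomposition is needed. Otherwise decompose smoothly according to $\angle(s\zeta,\xi)\approx\theta$, where $M_1^{-1}\le\theta\le1$ is dyadic and the piece $\theta=M_1^{-1}$ includes all smaller angles. Then localize the direction of $\xi$ to within $O(\theta)$ of $\omega$.

On each piece, rescale $\zeta$ by $\lambda$ along $\omega$ and by $\lambda\theta$ across it, and rescale $\xi$ likewise by $M_1$ and $M_1\theta$. By the second formula for $\Omega$, the function $\theta^{-2}\Omega$ becomes uniformly smooth and bounded below. So this piece of $\Omega^{-1}$ has a kernel of $L^1$ norm $O(\theta^{-2})$. Moreover the component of $\xi'$ across $\omega$ is $O(M_2\theta)$, so all three frequencies lie where $P_{\theta,\omega}=1$. At a fixed time the trilinear form is therefore bounded by a constant times
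\begin{equation}\label{tri}
cT\sum_{M_1^{-1}\le\theta\le1}(M_1\theta)^{-2}\sum_\omega\prod_{j=1}^3\|P_{\theta,\omega}f_j\|_{L^{q_j}},\qquad\sum_jq_j^{-1}=1 .
\end{equation}

For \eqref{B1}, sum the two inputs in $\ell^2_\omega$, integrate in time, and use $\sum_\theta(M_1\theta)^{-2}\lesssim1$. To omit the star, apply \eqref{ortho} to $g$ and to the third function. This is allowed when the reciprocals of their two summation exponents add up to at least $1/2$. If $b_1=1$, these reciprocals are $b_2/2$ and $(1-b_2)/2$. In the other case each is at least $1/4$.

For \eqref{B2}, note that a sector of the input of frequency $L$ has Fourier support of measure $O(L^d\theta^{d-1})$. Bernstein's inequality lowers its $1/q$ by $1/2$ at the cost $L^{d/2}\theta^\rho\le L^{d/2}\theta$. Sum in $\omega$ by \eqref{ortho}, with the exponents $(2,4,4)$. The resulting constant is
\[
cT\,L^{d/2}\sum_\theta(M_1\theta)^{-2}\theta\lesssim cT\,L^{d/2}M_1^{-1}\lesssim L^{d/2-1}
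\]
by \eqref{sizes}.
\end{proof}

Let $\sum_{\iota\to N}$ denote the sum over interactions with output frequency $N$. Since $0<d/2-1<r$,
\begin{equation}\label{sum}
\sum_{\iota\to N}L^{d/2-1}\jb L^{-r}H^{-r}\lesssim\jb N^{-r}.
\end{equation}

\begin{lem}\label{lem:bdry}
Let $\bullet\in\{\flat,\sharp\}$ and $B^\bullet=\sum_{\iota\in\bullet}B_\iota$. Suppose that $\|f\|_\cX\lesssim\ep$ and that $\sum_{\iota\in\bullet,\,\iota\to N}\|G_\iota(f)\|_\cN\lesssim\ep^2\jb N^{-r}$ for all $N$. Then $\|B^\bullet(f,f)\|_\cX\lesssim\ep^2$.
\end{lem}
\begin{proof}
The $(0,1)$ norm is bounded by \eqref{B2} and \eqref{sum}. For the variation, apply Lemma \ref{lem:var} to \eqref{nf}, with the $T$ of the interaction. Put the low input in $(1-\gamma,\gamma)$ and the high input in $(\gamma,1-\gamma)$. By \eqref{B1}, \eqref{four} and \eqref{sizes},
\[
T^{-1/2}\|B_\iota\|_{1,1}+T^{1/2}\|\cQ_\iota\|_{1,1}\lesssim\ep^2\Big(\frac N{LH}\Big)^{1/2}\fa(L)H^{\delta-r}.
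\]
The sum over $\iota\to N$ is $O(\ep^2\min(1,N)^{1/2}\jb N^{\delta-r})$. Both this and $\ep^2N^{\eta\rho}\jb N^{-r}$ are $O(\ep^2w(N))$.
\end{proof}

\section{Global stability in dimensions $d\ge3$}\label{sec:main}
We measure the perturbation by
\[
\|\bm u(t)\|_{\cH^s}=\|\p u(t)\|_{H^{s-1}}+\|\p_tv(t)\|_{H^{s-1}}+\|v(t)\|_{H^s}.
\]
For $s>d/2$ this controls $\|\bm u(t)\|_{L^\infty}$, because $d\ge3$. When it is small, $\|\bm u\|_{\cH^k}\approx\|Z\|_{H^r}$.

\begin{thm}\label{main}
Let $\kappa\sigma=-1$, let $d\ge3$, and let $k>d/2$ be an integer. There are $\ep_*,C>0$, depending only on $d,n,k,\ell$, with the following property. If $(\bm u,\p_t\bm u)(0)\in H^k\times H^{k-1}$ and $\ep_0=\|\bm u(0)\|_{\cH^k}\le\ep_*$, then \eqref{system} has a global solution $\bm u\in C(\R;H^k)\cap C^1(\R;H^{k-1})$. It is the unique limit of smooth solutions, it is smooth if the data are, and
\[
\sup_{t\in\R}\|\bm u(t)\|_{\cH^k}\le C\ep_0 .
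\]
Moreover there are $\bm u_\pm=(u_\pm,v_\pm)$ of finite $\cH^k$ norm, with $\Box u_\pm=0$ and $\Box v_\pm=v_\pm$, such that for every $1\le s<k$
\[
\|\bm u(t)-\bm u_\pm(t)\|_{\cH^s}+\|\bm u(t)\|_{L^\infty}\longrightarrow0\qquad(t\to\pm\infty).
\]
\end{thm}

The proof is a continuity argument. Let $\bm u$ be a smooth solution on $I=[0,t_*]$ with compact spatial support, of arbitrary diameter. We assume, for a small $\ep$, that
\begin{equation}\label{boot}
\mathfrak E(t_*)=\sup_{t\in I}\|\bm u(t)\|_{\cH^k}+\sup_N\frac{\Var Z_N}{w(N)}\le\ep .
\end{equation}
In particular $\|Z\|_\cX\lesssim\ep$. Proposition \ref{prop:var} improves the second term of \eqref{boot}, and Proposition \ref{prop:en} improves the first.

We first transfer \eqref{four} to the original unknowns. A \emph{factor of order $j$} is a component of $\p^\alpha\bm u$ with $|\alpha|=j$ and at most one time derivative, other than $u$ itself. A smooth function $G(v)$ with $G(0)=0$ also counts as a factor of order $0$. Factors are always decomposed over $N\ge1$. For a factor $F$ of order $j$,
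\begin{equation}\label{factors}
\ep^{-1}N^{1-j}F_N\quad\text{obeys the four bounds \eqref{four}, without stars.}
\end{equation}
For factors that are linear in $Z$ this follows from Lemma \ref{lem:X}; the wave frequencies below $1$ are summed geometrically, or by $\|Z\|_{L^2}\lesssim\ep$ for the first bound. For $G(v)$, including the term $|v|^2$ in $\p_tu$, it follows from the Moser estimate \cite[Chapter 2]{BCD}
\[
\sup_NN^s\|G(v)_N\|_{a,b}\lesssim\sup_NN^s\|v_N\|_{a,b}\qquad(s>0,\ \|v\|_{L^\infty}\le1/2).
\]

\subsection{Spacetime estimates}
\begin{lem}\label{lem:NL}
Under \eqref{boot}, with $\cQ_\iota=\cQ_\iota(Z,Z)$,
\begin{gather}
\|\cC_N\|_{2-\eta,1+\eta}\lesssim\ep^3\jb N^{-r},\label{C}\\
\sum_{\iota\to N}\|\cQ_\iota\|_{1-\gamma,1+\gamma}\lesssim\ep^2\jb N^{-r},\qquad
\sum_\iota\|\cQ_\iota\|_{2-\eta,\eta}\lesssim\ep^2,\label{Q}\\
\sum_{\iota\in\sharp,\,\iota\to N}\|\cQ_\iota\|_{\mu,2-\mu}\lesssim\ep^2N^{-r-1}.\label{Qs}
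\end{gather}
\end{lem}
\begin{proof}
Order the three frequencies in \eqref{cubic} as $N_1\le N_2\le N_3$, so that $N_3\gtrsim\jb N$. Use the norms $(1-\gamma,\gamma)$, $(\mu,1-\mu)$ and $(0,1)$, in this order. One factor has order $0$ and gains at least $N_1^{-1}$. We obtain $\ep^3N_1^{\delta-1}N_2^{-\delta_0}N_3^{-r}$, which sums to \eqref{C}.

In \eqref{Q} put the low input in $(1-\gamma,\gamma)$, and the high input in $(0,1)$ or in $(\mu,1-\mu)$. By \eqref{sizes} this gives $\ep^2\min(1,N)\jb L^{-1}\fa(L)$ times $H^{-r}$ or $H^{-\delta_0}$, and both sums converge as claimed. In \eqref{Qs} the norms $(\mu,1-\mu)$ and $(0,1)$ give $\ep^2N^{-1}\fb(\lambda)N^{-r}$, which is summable in $\lambda$.
\end{proof}

\begin{prop}[Variation estimate]\label{prop:var}
Under \eqref{boot}, $\Var Z_N\lesssim\ep^2w(N)$ for all $N$.
\end{prop}
\begin{proof}
\emph{Step 1: the first normal form.} We claim that
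\begin{equation}\label{Gflat}
\sum_{\iota\in\flat,\,\iota\to N}\|G_\iota(Z)\|_{2-\eta,1+\eta}\lesssim\ep^3\jb N^{-r}.
\end{equation}
Insert \eqref{Zeq} into $G_\iota(Z)$. The terms containing $\cC$ are bounded by \eqref{B2}, \eqref{C} and \eqref{sum}. For those containing $\cQ=\cQ(Z,Z)$, use $cT\lesssim1$ and \eqref{B1} with no star on $\cQ$. If $\cQ$ is the high input, the bound is
\[
\|Z_L\|^*_{\mu,1-\mu}\|\cQ_H\|_{1-\gamma,1+\gamma}\lesssim\ep^3\fb(L)H^{-r}.
\]
If $\cQ$ is the low input, the bound is $\|Z_H\|^*_{0,1}\|\cQ_L\|_{2-\eta,\eta}$, which is summable in $L$ by \eqref{Q}. This proves \eqref{Gflat}.

Put $B=B^\flat(Z,Z)$ and $Y=Z-B$. Lemma \ref{lem:bdry} gives $\|B\|_\cX\lesssim\ep^2$, and hence $\|Y\|_\cX\lesssim\ep$. By \eqref{nf}, \eqref{C} and \eqref{Gflat},
\begin{equation}\label{Yeq}
\cL Y=\cQ^\sharp(Z,Z)+\mathcal R,\qquad\|\mathcal R_N\|_{2-\eta,1+\eta}\lesssim\ep^3\jb N^{-r}.
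\end{equation}

\emph{Step 2: replacing $Z$ by $Y$.} We show that
\begin{equation}\label{replace}
\|P_N(\cQ^\sharp(Z,Z)-\cQ^\sharp(Y,Y))\|_\cN\lesssim\ep^3N^{-r}\qquad(N\ge1).
\end{equation}
The difference is $\cQ^\sharp(Y,B)+\cQ^\sharp(B,Z)$. For $\iota\in\flat$, \eqref{B1} gives
\begin{equation}\label{Bpieces}
\|B_\iota(Z,Z)\|_{\mu,2-\mu}\lesssim\ep^2\fb(L)H^{-r},\qquad\|B_\iota(Z,Z)\|_{2-\eta,\eta}\lesssim\ep^2\fa(L)H^{-\delta_0}.
\end{equation}
By the first bound, with $Y_\lambda$ in $(1-\gamma,\gamma)$,
\[
\|P_N\cQ^\sharp(Y,B)\|_{2-\eta,1+\eta}\lesssim\ep^3N^{-1-r}\sum_{\lambda\le N}\fa(\lambda)\lesssim\ep^3N^{-r}.
\]

In $P_N\cQ^\sharp(B,Z)$, split the wave input $B_\lambda$ into the interactions with $H\ge N$ and those with $H<N$. By \eqref{Bpieces} and Bernstein's inequality, the first part is $O(\ep^2\lambda^{d\gamma/2}N^{-r})$ in $(\mu,2-\mu-\gamma)$, and the second is $O(\ep^2\lambda^{d\gamma/2}N^\delta)$ in $(2-\eta,\eta-\gamma)$. Put the Klein-Gordon input in $(1-\gamma,\gamma)$ and in $(0,1)$, respectively. Both products lie in $(2-\eta,1+\eta-\gamma)$, and the sum over $\lambda\le N$ is $O(\ep^3N^{-1+\delta+d\gamma/2-r})$. This proves \eqref{replace}.

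\emph{Step 3: the second normal form.} We claim that
\begin{equation}\label{Gsharp}
\sum_{\iota\in\sharp,\,\iota\to N}\|G_\iota(Y)\|_\cN\lesssim\ep^3N^{-r}.
\end{equation}
Insert \eqref{Yeq}. The terms containing $\mathcal R$ are bounded by \eqref{B2} and \eqref{sum}. Since $\cQ^\sharp$ has no wave component, the only other term is $B_\iota(Y,\cQ^\sharp(Z,Z))$. By \eqref{B1} without the second star, \eqref{classes}, \eqref{Qs} and Bernstein's inequality, its $(2-\eta,1+\eta-\gamma)$ norm is at most a constant times
\[
\frac N\lambda\,\|Y_\lambda\|^*_{1-\gamma,0}\;\ep^2N^{-r-1}\lesssim\ep^3N^{-r}\lambda^{d\gamma/2-1}\fa(\lambda).
\]
The exponent of $\lambda$ is $\rho-1+\gamma/2>0$ for $\lambda\le1$, and it is negative for $\lambda\ge1$. So \eqref{Gsharp} holds.

Lemma \ref{lem:bdry} now gives $\|B^\sharp(Y,Y)\|_\cX\lesssim\ep^2$. Let $Y'=Y-B^\sharp(Y,Y)$. By \eqref{Yeq}, \eqref{replace} and \eqref{Gsharp} we have $\|\cL Y'_N\|_\cN\lesssim\ep^3\jb N^{-r}$, so $\Var Y'_N\lesssim\ep^3w(N)$ by Lemma \ref{lem:var}. Since $Z=Y'+B^\sharp(Y,Y)+B$, the proposition follows.
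\end{proof}

\subsection{Energy estimates}
A monomial $G(v)F^1\cdots F^p$, where $G$ is smooth and the $F^i$ are factors, is called \emph{admissible} if any two of the orders add up to at most $2k-1$, any three to at most $2k$, and all of them to at most $2k+1$.

\begin{lem}[Quartic and higher terms]\label{lem:quartic}
Under \eqref{boot}, the integral over $I\times\R^d$ of an admissible monomial with $p\ge4$ is $O(\ep^4)$.
\end{lem}
\begin{proof}
Treating $G-G(0)$ as one more factor, we may assume $G=1$. Decompose dyadically and relabel so that $N_1\ge N_2\ge\cdots$. The integral vanishes unless $N_1\approx N_2$. If $j_i$ are the orders, admissibility gives $\prod N_i^{j_i}\le N_1^{2k-1}N_3N_4$.

Apply \eqref{factors} with $(\gamma,1-\gamma)$ for the first two factors and $(1-\gamma,\gamma)$ for the next two. By Bernstein's inequality the others are $O(\ep N_i^{j_i-1/2})$ in $L^\infty$. The resulting bound is
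\[
\ep^pN_1^{2k-1}N_1^{2(\delta-k)}N_3^\delta N_4^\delta\prod_{i\ge5}N_i^{-1/2}.
\]
It is summable because $4\delta<1$.
\end{proof}

\begin{lem}[Cubic terms]\label{lem:cubic}
Under \eqref{boot}, let $\p^\alpha u\,(\p^\beta v\cdot\p^{\beta'}v)$ be admissible, with all orders at most $k$. Then its integral over $I\times\R^d$ is $O(\ep^3)$.
\end{lem}
\begin{proof}
\emph{Step 1: reduction to $|\beta|+|\beta'|\le2k-2$.} If this fails, then $|\alpha|=1$ and, say, $|\beta|=k$ and $|\beta'|=k-1$. Move derivatives one at a time, alternately from the first copy of $v$ to the second and from the second to the first, until $\beta$ and $\beta'$ have been exchanged. If both contain a time derivative, leave those two in place. Each move changes the sign modulo a divergence, and the number of moves is odd. Hence
\[
\p^\beta v\cdot\p^{\beta'}v=\p_\nu P^\nu,
\]
where each $P^\nu$ is a combination of products of two $v$-factors of order $k-1$.

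Integrate by parts. The boundary terms are $O(\ep^3)$, by the H\"older and Sobolev inequalities with exponents $(d,2,\frac{2d}{d-2})$. The new monomials have orders $(2,k-1,k-1)$ and are admissible, once $\p_t^2u$ is eliminated by \eqref{system}. The nonlinear terms from this elimination are covered by Lemma \ref{lem:quartic}. So are the terms produced when we replace $\p_tu$ by $\operatorname{Re}U-\kappa X^0|v|^2$, which we now do.

\emph{Step 2: dyadic pieces.} We are left with a sum of integrals $q\iint f_0f_1f_2$. Here $f_0$ is a wave piece of $Z$ of frequency $\lambda$, and $f_1,f_2$ are Klein-Gordon pieces of frequencies $M_1\le M_2$, each with a bounded multiplier applied. Up to exchanging $\beta$ and $\beta'$,
\[
q=\lambda^{|\alpha|-1}M_1^{|\beta|-1}M_2^{|\beta'|-1}.
\]
In this proof $L$ and $H$ are the smallest and the largest of all three frequencies, and $T=M_1M_2/\lambda$ as before. If $L=\lambda$, then Step 1 and admissibility give $q\lesssim\jb LH^{2r-2}$, and $T\approx H^2/L$. If $L=M_1$, then $q\lesssim H^{2r-1}$ and $T\approx L$. In both cases
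\begin{equation}\label{qT}
qT^{1/2}\lesssim\jb LL^{-1/2}H^{2r-1}.
\end{equation}

Extend $f_1,f_2$ by zero outside $I$, and extend $f_0$ as a free wave. Let $f_j^{\rm lo}$ be obtained by convolving the profile of $f_j$ in time with $T^{-1}\chi(t/T)$, where $\chi$ is a Schwartz function of integral $1$ whose Fourier support lies in a small interval around $0$. This operation is bounded for the norm $[f]=\|f\|_{0,1}+\Var f$. A profile and its time translate by $\tau$ differ by at most $|\tau|^{1/2}\Var f$ in $L^2_{t,x}$, so
\[
\|f_j-f_j^{\rm lo}\|_{1,1}\lesssim T^{1/2}\Var f_j .
\]
Since $|\Phi|\gtrsim T^{-1}$, we have $\iint f_0^{\rm lo}f_1^{\rm lo}f_2^{\rm lo}=0$. Thus $\iint f_0f_1f_2$ is a sum of three terms, each containing one difference $f_j-f_j^{\rm lo}$.

We bound the product of the other two functions in $L^2_{t,x}$. Decompose the high frequencies into cubes of side $L$, and use \eqref{str} with $a=1/2$, square summed over the cubes, together with transference. By orthogonality of the cubes,
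\[
\|P_{\lesssim L}(f_Hg_H)\|_{1,1}\lesssim(L^{d-2}H)^{1/2}[f_H][g_H],\qquad
\|f_Lg_H\|_{1,1}\lesssim(L/H)^{1/4}(L^{d-2}H)^{1/2}[f_L][g_H].
\]
If $L<1$, each of the three terms gains $L^{\eta\rho}$, either from $\Var f_0\lesssim\ep w(L)$ or from $(L/H)^{1/4}$. With \eqref{qT} we conclude that
\[
q\,\Big|\iint f_0f_1f_2\Big|\lesssim\ep^3\min(1,L)^{\eta\rho}L^{\rho-1}\jb L^{1+\delta-r}H^{2\delta-1/2}\lesssim\ep^3\min(1,L)^{\eta\rho}\jb L^\delta H^{2\delta-1/2}.
\]
This is summable over $L\le H$ and $H\ge1$, because $3\delta<1/2$.
\end{proof}

\begin{prop}[Energy estimate]\label{prop:en}
Under \eqref{boot}, $\|\bm u(t)\|_{\cH^k}^2\lesssim\|\bm u(0)\|_{\cH^k}^2+\ep^3$ for $t\in I$.
\end{prop}
\begin{proof}
The $\cH^1$ norm is controlled by the conservation law \eqref{energy}. For the top order let $\Psi=D^\alpha\psi_j$, where $j$ is a spatial index and $D^\alpha$ is a string of $k-2$ spatial covariant derivatives. Put $z=\p^\alpha\p_jv$ and
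\[
E=\frac12\int\sum_{\nu=0}^d|D_\nu\Psi|_g^2+|z|^2\,\D x .
\]
The Christoffel symbols vanish at $v=0$. So $D_\nu\Psi-\p_\nu\p^\alpha\p_j\bm u$ is a sum of monomials with at least two factors and total order at most $k$. As $k>d/2$, these are $O(\|\bm u\|_{\cH^k}^2)$ in $L^2$ by Sobolev's inequality. Hence $\int e\,\D x$ plus the sum of all the $E$ is comparable to $\|\bm u\|^2_{\cH^k}$, and it suffices to show that $E(t)-E(0)=O(\ep^3)$. We have
\begin{equation}\label{dE}
\frac{\D E}{\D t}=\int-\langle D^\nu D_\nu\Psi,D_t\Psi\rangle+\sum_{i=1}^d\langle R(\p_t\phi,\p_i\phi)\Psi,D_i\Psi\rangle+z\cdot\p_tz\ \D x .
\end{equation}

Say that $m$ covariant derivatives of $\p\phi$ or of $\psi_j$ form a vector of order $m+1$. By \eqref{jacobi} and \eqref{comm}, the first two terms of \eqref{dE} are sums of expressions $\langle R(A_1,A_2)A_3,A_4\rangle$. Here $A_4$ has order $k$, while $A_1,A_2,A_3$ have positive orders with sum $k+1$. Each $A_i$ contains at most one time derivative.

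In coordinates, a vector of order $m$ is a sum of monomials of total order at most $m$, with coefficients smooth in $v$. Any two of the $A_i$ have total order at most $2k-1$, and any three at most $2k$. So all the resulting monomials are admissible, and their factors have order at most $k$.

Taylor expand the coefficients in $v$, and sort the integrand of \eqref{dE} by its degree in $\bm u$. At the background, $\D\phi$ is parallel and has rank one. So the commutators \eqref{comm} do not contribute to the linear part of $D^\nu D_\nu\Psi$, and the second term of \eqref{dE} is at least cubic. By \eqref{jacobi}, that linear part is $-\kappa\sigma(0,z)=(0,z)$. Hence the quadratic part of the integrand vanishes.

The cubic part is $O(n-1)$ invariant. It vanishes when $v\equiv0$, because all the $A_i$ are then tangent to the geodesic. It is therefore a combination of the terms in Lemma \ref{lem:cubic}. The remainder is covered by Lemma \ref{lem:quartic}. Applying both lemmas on $[0,t]$ finishes the proof.
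\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use the local theory of Klainerman--Machedon and Klainerman--Selberg \cite{KM,KS,Se}. For smooth $\Gamma$ and $s>d/2$, the system $\Box\phi^i+\Gamma^i_{jl}(\phi)\p^\nu\phi^j\p_\nu\phi^l=0$ is locally well posed in $H^s\times H^{s-1}$. The time of existence depends only on the norm of the data, the solution depends on the data in a Lipschitz manner, and higher regularity persists.

To apply this, cut off $\Gamma$ outside $|v|\le1/2$. On each ball of a fixed radius, subtract from $y$ the value of $\ell$ at the center, and cut off the data. By finite speed of propagation the local solutions patch together, on a time step that depends only on $\|\bm u\|_{\cH^k}$. Square summing over the balls gives Lipschitz dependence of $\bm u$ in $H^k\times H^{k-1}$.

First let the data lie in $C_c^\infty$. On a short interval $I'$, the variation of $Z_N$ is at most $\int_{I'}\|\cL Z_N\|_{L^2}\,\D t=O(|I'|w(N))$ uniformly in $N$, because the solution is smooth and compactly supported. So $\mathfrak E$ is continuous, and $\mathfrak E(0)=\ep_0$. Propositions \ref{prop:var} and \ref{prop:en} give
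\[
\mathfrak E\lesssim\ep_0+\mathfrak E^{3/2}
\]
as long as $\mathfrak E$ is small. Hence $\mathfrak E\lesssim\ep_0$ throughout the lifespan, and the solution is global. The constants do not depend on the support. General data are limits of such data, the solutions converge on compact time intervals, and the bound on $\mathfrak E$ passes to the limit. Negative times are treated in the same way.

Since $\Var Z_N$ is finite on $[0,\infty)$, each profile $e^{-it\Lambda}Z_N(t)$ converges in $L^2$. The low frequencies are controlled by $\sum_{N\le1}w(N)<\infty$, and the high ones by the uniform $H^r$ bound. So $e^{-it\Lambda}Z(t)$ converges in $H^{s-1}$, for every $s<k$, to an element of $H^r$. This limit defines $\bm u_+$.

Taking imaginary parts and $s>d/2$, we get $\|\bm u(t)-\bm u_+(t)\|_{L^\infty}\to0$. By density and dispersion, $\|\bm u_+(t)\|_{L^\infty}\to0$. Finally, the correction $|v|^2$ in $U$ satisfies $\||v|^2\|_{H^r}\lesssim\|v\|_{L^\infty}\|v\|_{H^r}\to0$. This gives convergence in $\cH^s$. \qed

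\section{Orbital stability in dimensions $d\le2$}\label{sec:low}
The field $K$ and the function $v$ are smooth on all of $M$. So for any smooth map we can define
\[
\mathfrak d(t)^2=\int_{\R^d}\sum_{\nu=0}^d|\psi_\nu|_g^2+|v|^2\,\D x .
\]
This quantity vanishes exactly on the data of the maps $\varphi_{\mathrm I}(\ell+\text{const})$.

\begin{thm}\label{low}
Let $d\in\{1,2\}$, and let $(M,\ell)$ be $(\mathbb S^n,t)$ or $(\mathbb H^n,x^1)$. Smooth data with $\mathfrak d(0)$ sufficiently small give a global smooth wave map, and $\sup_t\mathfrak d(t)\lesssim\mathfrak d(0)$.
\end{thm}
\begin{proof}
On the sphere, \eqref{energy} reads $e=\sum|\psi_\nu|^2+|v|^2$ and $J^j=2\langle\psi_0,\psi_j\rangle$. The identity $\p_te=\p_jJ^j$ holds also outside the chart, because $e=|\p\phi|^2-2\langle\p_t\phi,K\rangle+1$ combines the usual energy with the charge of $K$. On hyperbolic space the chart is global, and
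\[
e=|\p u|^2+|v|^2|\p y|^2+|\p v|^2_{g^\perp},\qquad J^j=2\big(\p_tu\,\p_ju+|v|^2\p_ty\,\p_jy+g^\perp(\p_tv,\p_jv)\big).
\]
In both cases $|J|\le e$, $|\p\phi|^2\le2e+2$ and $\int e\le2\mathfrak d^2$. So the integral of $e$ over any section of a backward light cone is at most $2\mathfrak d(0)^2$, as long as the solution is smooth in that cone.

For $d=1$, smooth wave maps are global \cite{Gu}. For $d=2$, the usual energy on a disc of radius $R$ in such a section is at most $4\mathfrak d(0)^2+2\pi R^2$, which is small for a fixed small $R$. Smooth data of small energy on $\R^2$ have global smooth developments, by \cite{Tao} for $\mathbb S^n$ and by \cite{Tat} for $\mathbb H^n$, after passing to a compact quotient. By finite speed of propagation, the solution can therefore be continued in steps of fixed length. It is global, and $\int e(t)\,\D x\le2\mathfrak d(0)^2$. This settles the case of the sphere.

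On $\mathbb H^n$ we have $\mathfrak d^2\le\int2e+3|v|^2$, so it remains to bound $\int|v|^2$. Let $\varrho=\operatorname{arcsinh}|v|$, so that $|\nabla\varrho|^2\le e$. Where $|\p_1u|\le1/2$ we have $\varrho^2\le|v|^2\le4e$, and the complement of this set has measure at most $4\int e\le1/2$. On each unit cube $S$, Poincar\'e's inequality then gives $\|\varrho\|_{H^1(S)}^2\lesssim\int_Se$. As this is small, Trudinger's inequality (Sobolev's if $d=1$) gives $\int_S\sinh^2\varrho\lesssim\int_Se$. Summing over $S$ completes the proof.
\end{proof}

\section{Instability for the opposite sign}\label{sec:inst}
\begin{thm}\label{unstable}
Let $\kappa\sigma=1$ and $d\ge1$. Fix a smooth $f\ge0$, $f\not\equiv0$, supported in the unit ball. There is $c_*>0$ such that, for all small $\ep>0$, the solution of \eqref{system} with data
\[
v(0)=(\ep f,0,\dots,0),\qquad u(0)=0,\qquad\p_t\bm u(0)=0
\]
is smooth up to a time $t_\ep\approx\log(1/\ep)$ and satisfies $|v(t_\ep,0)|\ge c_*$.
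\end{thm}
\begin{proof}
Let $W=(v,\p u,\p v)$ and $\|W\|_{\mathbb A}=(2\pi)^{-d}\|\widehat W\|_{L^1}$. This is an algebra norm that dominates $L^\infty$. By \eqref{cubic}, the right sides of \eqref{system} are $O(\|W\|_{\mathbb A}^2)$ in $\mathbb A$ while $\|W\|_{\mathbb A}$ is small. During that time the solution remains smooth, by the classical continuation criterion.

The linear equations are $\Box u=0$ and $\Box v+v=0$. Their Fourier multipliers show that the linear flow of $W$ has norm $O(e^t)$ on $\mathbb A$. The linear solution $W_{\rm lin}$ with our data is given by
\[
\widehat{v^1_{\rm lin}}(t,\xi)=\ep\cosh\big(t\sqrt{1-|\xi|^2}\big)\widehat f(\xi).
\]
Put $z(t)=\ep e^t\jb t^{-d/2}$. Since $\widehat f(0)>0$, Laplace's method gives $c_1,c_2,t_0>0$, independent of $\ep$, such that
\[
\|W_{\rm lin}(t)\|_{\mathbb A}\le c_2z(t)\quad(t\ge0),\qquad v^1_{\rm lin}(t,0)\ge c_1z(t)\quad(t\ge t_0).
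\]

Let $z_0$ be a small constant, and let $t_\ep$ be the first time at which $z=z_0$. Suppose that $\|W\|_{\mathbb A}\le2c_2z$ on $[0,t]$, where $t\le t_\ep$. By Duhamel's formula,
\[
\|W(t)-W_{\rm lin}(t)\|_{\mathbb A}\le C\int_0^te^{t-s}z(s)^2\,\D s\le C'z(t)^2 .
\]
Choose $z_0$ with $C'z_0\le\min(c_1,c_2)/2$. By continuity, the estimate then holds on all of $[0,t_\ep]$. For small $\ep$ we have $t_\ep\ge t_0$, and so $v^1(t_\ep,0)\ge c_1z_0/2$.
\end{proof}

\end{document}
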